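\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gd}{\mathrm{gd}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\title{\bf Formulae for Distance Degrees\\ in the Grassmannian}
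\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The nearest point problem for a subvariety of the Grassmannian has two algebraic degrees. The Euclidean distance (ED) degree counts critical points when the data is a general symmetric matrix, and the Grassmann distance (GD) degree counts them when the data is a general subspace. We determine both degrees for all subvarieties in general position, in every Grassmannian. The ED degree is the integral of the Chern--Mather class against an explicit class. The GD degree is determined by a Pl\"ucker-type formula that involves positroid strata and contact loci. In particular, we obtain the ED and GD degrees of all Schubert varieties and of general complete intersections.
\end{abstract}

\section{Introduction}

Let $G=\Gr(k,n)$ and $N=k(n-k)$. The subspaces $V\subseteq\CC^n$ on which the standard bilinear form is nondegenerate form an open set $U\subset G$. Sending $V$ to its symmetric projection matrix $P$ identifies $U$ with the projection Grassmannian $\mathrm{pGr}(k,n)$ of \cite{DFRS}. A \emph{model} is an irreducible closed subvariety $\M\subseteq G$ that meets $U$. The point of $\M$ nearest to a symmetric matrix $Q$ solves the problem
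\begin{equation}\label{eq:opt}
\textrm{maximize}\quad \tr(PQ)\quad\textrm{subject to}\quad P\in\M\cap U .
\end{equation}
For general $Q$, the number of complex critical points of \eqref{eq:opt} on $\M_{\rm reg}$ is the \emph{ED degree} \cite{DHOST}. For general $Q\in\mathrm{pGr}(k,n)$, one discards the \emph{cut locus} $\{V: V\cap\ker Q\neq0\}$, and the number of remaining critical points is the \emph{GD degree}.

Friedman, Rosana and Sturmfels \cite{FRS} introduced the GD degree for $k=2$, as an algebraic counterpart of the Grassmann distance complexity \cite{LR}. They posed conjectures on the degrees of complete intersections in $\Gr(2,4)$ and of Schubert varieties of lines. Friedman, Ho\c{s}ten and Rosana \cite{FHR} found both degrees for products of Grassmannians. They also found the GD degrees of rank two matroid varieties and of Schubert varieties with cyclically adjacent pivots, and they computed the degrees of the Schubert varieties in $\Gr(3,6)$. The ED degree of $G$ itself is treated in \cite{LLY}, and the case $k=1$ in \cite{SSW}.

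In projective space, individual computations of this kind are explained by general formulae in Chern classes \cite{AH,DHOST}. The aim of this paper is to prove such formulae for the Grassmannian. The main difficulty is that the equations for \eqref{eq:opt} have large excess components, both at infinity and in the cut locus.

For a constructible function $\varphi$ on $G$, let $s(\varphi)=c_*(\varphi)/c(TG)$, where $c_*$ is MacPherson's Chern class \cite{Mac}. With $c^{\rm Ma}$ the Chern--Mather class, put
\[
\langle \M,\varphi\rangle=(-1)^{\dim\M}\int_G c^{\rm Ma}(\M)\,s(\varphi),
\]
and extend this linearly to cycles. For smooth $\M$, it is the signed Euler characteristic of $\M$ weighted by a general translate of $\varphi$. Let $x_1,\dots,x_k$ be the Chern roots of the dual tautological bundle.

Covectors on $G$ are $n\times n$ matrices of square zero; see Section~\ref{sec:conormal}. We call $\M$ \emph{transverse} if its conormal variety contains no nonzero symmetric matrix. For smooth $\M$, this says that $\M$ is transverse to the $\mathrm O(n)$-orbits. A model is in \emph{general position} if it is the translate of a fixed subvariety by a general element of $\GL_n$. Such models are transverse.

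\begin{theorem}\label{thm:ED}
The ED degree of a transverse model $\M\subseteq\Gr(k,n)$ equals
\[
(-1)^{\dim\M}\int_G c^{\rm Ma}(\M)\,\Theta_k^2,\qquad
\Theta_k=\sum_{A\subseteq[k]}(-1)^{|A|}
\prod_{\substack{i\le j\\ \{i,j\}\cap A\neq\emptyset}}\frac{x_i+x_j}{1+x_i+x_j}
\prod_{\substack{i\in A\\ j\notin A}}\frac{1+x_i-x_j}{x_i-x_j}.
\]
\end{theorem}

The formula for the GD degree uses three constructible functions. Write $\CC^n=W_1\oplus W_2$, where $W_1$ is spanned by the first $a$ unit vectors and $W_2$ by the last $b=n-a$.
\begin{itemize}
\item $\eps(V)=(-1)^e$, where $e$ is the codimension of the Schubert cell containing $V$.
\item $\eps_a(V)$ is the same sign after the first $a$ coordinates are moved to the end.
\item $\omega_a(V)=(-1)^{ib+ja}$ if $V$ is the sum of an $i$-dimensional subspace of $W_1$ and a $j$-dimensional subspace of $W_2$. Otherwise $\omega_a(V)=0$.
\end{itemize}
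Their classes are made explicit in Section~\ref{sec:conormal}.

The conormal vectors of $\M$ of rank $r$ form a variety of matrices of dimension at most $r(n-r)$. We call its components of that dimension the \emph{conormal components} of $\M$ of rank $r$. There is exactly one of maximal rank, and we denote it by $L_\M$. In Section~\ref{sec:GD} we attach two objects to a conormal component $L$ of rank $r$. One is an integer $\gd_a(L)\geq 0$ that depends only on $L$ and $a$. The other is the \emph{contact cycle} $\M_L$ in $\Gr(k-r,n-2r)$, which is supported on the points of $\M$ where a fixed general $\xi\in L$ is conormal.

\begin{theorem}\label{thm:GD}
Let $\M\subseteq\Gr(k,n)$ be an irreducible subvariety with $k\le n/2$.
\begin{enumerate}
\item If $\M$ is in general position, then its GD degree is $\gd_k(L_\M)$.
\item For $k\le a\le n-k$, summing over the conormal components of $\M$ gives
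\begin{equation}\label{eq:plucker}
\sum_L \gd_a(L)\,\bigl\langle \M_L,\omega_{a-\mathrm{rank}(L)}\bigr\rangle=\langle\M,\eps\eps_a\rangle .
\end{equation}
\item The equations \eqref{eq:plucker} determine all numbers $\gd_a(L)$, by induction on the rank.
\end{enumerate}
\end{theorem}

The assumption $k\le n/2$ is harmless, because $P\mapsto\Id-P$ exchanges $k$ and $n-k$. For general complete intersections, and more generally for ample normal bundles, the recursion collapses to one integral.

\begin{corollary}\label{cor:ample}
Let $k\le n/2$. Let $\M\subsetneq G$ be a smooth model in general position with ample normal bundle. Then the GD degree of $\M$ is $\langle\M,\eps\eps_k-\omega_k\rangle$.
\end{corollary}

Schubert varieties are at the opposite extreme, since their contact loci are large. Let $\Sch_I$ be the Schubert variety with pivot set $I\subseteq[n]$. Write ``('' at each non-pivot and ``)'' at each pivot. The matched pairs are the arcs of a \emph{link pattern} $\pi(I)$, that is, a noncrossing partial matching with no unmatched point below an arc. For a link pattern $\tau\subseteq\pi(I)$, let $I/\tau\subseteq[n-2|\tau|]$ arise from $I$ by deleting the endpoints of $\tau$ and relabeling. Let $I_\pi$ be the set of right endpoints of $\pi$.

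\begin{theorem}\label{thm:schubert}
The ED degree of every Schubert variety $\Sch_I$ is given by Theorem~\ref{thm:ED}. For $k\le n/2$, its GD degree is $\gd_k(\pi(I))$, where $\gd_a(\emptyset)=1$ and
\begin{equation}\label{eq:rec}
\gd_a(\pi)=\langle\Sch_{I_\pi},\eps\eps_a\rangle-\sum_{\tau\subsetneq\pi}\gd_a(\tau)\,\langle\Sch_{I_\pi/\tau},\omega_{a-|\tau|}\rangle .
\end{equation}
The sum is over link patterns $\tau$. Every pairing is given by the coefficient formula \eqref{eq:coeff}.
\end{theorem}

For instance, $\Sch_{ij}\subset\Gr(2,n)$ with $j\ge i+2$ has ED degree $(j-i-1)\,d(2d-1)+d^2$, where $d=n-j+1$. Our hypotheses cannot be dropped (Remark~\ref{rem:sharp}). In particular, we make no claim about the remaining matroid varieties in \cite{FHR}, which are in special position.

Section~\ref{sec:conormal} collects the tools from intersection theory, and Section~\ref{sec:ED} proves Theorem~\ref{thm:ED}. In Section~\ref{sec:degen} we degenerate the differential of the distance function and find the right-hand side of \eqref{eq:plucker}. The left-hand side is found in Section~\ref{sec:GD}, which ends with examples. Section~\ref{sec:schubert} treats Schubert varieties.

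\section{Conormal Varieties and Characteristic Classes}\label{sec:conormal}

A covector at $V\in G$ is a matrix $\xi$ with $\im\xi\subseteq V\subseteq\ker\xi$. Its value on the tangent vector induced by $x\in\mathfrak{gl}_n$ is $\tr(\xi x)$. Thus the differential of $\tr(PQ)$ is $2PQ(\Id-P)$, and the symmetric covectors are those conormal to the $\mathrm O(n)$-orbits.

Let $\mu(V,\xi)=\xi$; this map is proper. Let $\OO_r$ be the conjugacy class of square-zero matrices of rank $r$, which has dimension $2r(n-r)$. The variety $S_r=\mu^{-1}(\OO_r)$ is one $\GL_n$-orbit, of dimension $N+r(n-r)$. Its fiber over $\xi$ is $\Gr(k-r,\ker\xi/\im\xi)$.

Let $\theta$ be the Liouville form on $T^*G$. A subvariety is \emph{isotropic} if $d\theta$ vanishes on it. For cones, this is equivalent to the vanishing of $\theta$. Both properties pass to subvarieties \cite[Chapter 1]{CG}. The conormal varieties $\Lambda_\M$ are exactly the irreducible isotropic cones of dimension $N$. On $S_r$, the form $\theta$ is the pullback of the form $\theta_r([x,\xi])=\tr(\xi x)$ on $\OO_r$, and $d\theta_r$ is symplectic.

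We use Kleiman's theorem \cite{Kl} throughout: in a homogeneous space, a subvariety meets a general translate of another one in the expected dimension, and transversally along smooth strata. When the intersection is finite, it therefore avoids any prescribed subsets of smaller dimension.

\begin{lemma}\label{lem:iso}
If $Z\subset T^*G$ is isotropic, then $\dim(\mu(Z)\cap\OO_r)\le r(n-r)$. If $C$ and $C'$ are isotropic cones and $g\in\GL_n$ is general, then $C\cap gC'$ lies in the zero section.
\end{lemma}
\begin{proof}
The set $\mu(Z)\cap\OO_r$ is isotropic for $d\theta_r$, which gives the bound. Hence $\mu(C)\cap\mu(gC')\cap\OO_r$ is finite. It is stable under scaling, so it is empty for $r>0$.
\end{proof}

We need the following properties of $c_*$. It commutes with proper pushforward and with exterior products, and it sends the local Euler obstruction of $\M$ to $c^{\rm Ma}(\M)$. If $D$ is a simple normal crossing (snc) divisor on a smooth projective variety $\bar Y$, then $c_*(\one_{\bar Y\setminus D})=c(T\bar Y(-\log D))$ \cite{Al}. The class $s$ commutes with smooth pullback \cite{Yo}. Finally, $s(\varphi\psi)=s(\varphi)s(\psi)$ if $\varphi$ and $\psi$ are constructible for transverse Whitney stratifications \cite[Theorem 1.2]{Sc}.

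The next lemma adapts the logarithmic method used for maximum likelihood degrees in \cite{CHKS,Huh,MRWW}.

\begin{lemma}\label{lem:log}
Let $p:\bar Y\to G$ be a morphism from a smooth projective variety, let $D\subset\bar Y$ be an snc divisor, and put $Y=\bar Y\setminus D$. Let $\lambda$ be a section of $\Omega^1(\log D)$. Assume:
\begin{enumerate}
\item[(i)] at no point of $D$ is $\lambda$ the pullback of a covector on $G$;
\item[(ii)] no nonzero covector in $\Lambda_\M$ pulls back to zero in a fiber of $\Omega^1(\log D)$;
\item[(iii)] the scheme $\{(y,\xi):p^*\xi=\lambda(y)\}$ has pure dimension $N$.
\end{enumerate}
Let $Z$ be the pushforward of this scheme to $T^*G$, as a cycle. Then $Z\cap\Lambda_\M$ is compact, and
\[
Z\cdot\Lambda_\M=(-1)^{N-\dim Y}\langle\M,p_*\one_Y\rangle .
\]
\end{lemma}
\begin{proof}
On $\PP(p^*T^*G\oplus\CC)$, the expression $p^*\xi-t\lambda$ is a section of $\Omega^1(\log D)\otimes\OO(1)$. Apply its localized top Chern class to the pullback of $\PP(\Lambda_\M\oplus\CC)$. By (i) and (ii), the result is supported where $t\ne0$ and $y\in Y$. By (iii), its degree is $Z\cdot\Lambda_\M$. On the other hand, this degree is the integral over $\bar Y$ of $c(\Omega^1(\log D))$ times the pullback of the Segre class of the cone $\Lambda_\M$ \cite[Chapters 4, 14]{Fu}.

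Let $\nu$ be the Nash blowup of $\M$, with Nash bundle $\widetilde T$. The cone $\Lambda_\M$ is the birational image of the vector bundle $\ker(\nu^*T^*G\to\widetilde T^*)$. Its Segre class is therefore $\nu_*c(\widetilde T^*)/c(T^*G)$. Dualizing all bundles multiplies the integral by $(-1)^{\dim Y-\codim\M}$, and the claim follows.
\end{proof}

We now compute the classes in our theorems.

\begin{proposition}\label{prop:theta}
We have $s(\one_U)=\Theta_k=s(\eps)$.
\end{proposition}
\begin{proof}
The first equality is the case of corank zero in the sieve formula of Promtapan and Rim\'anyi \cite[Section 4.3]{PR}. It applies because the map from a basis of $V$ to its Gram matrix is a submersion.

The classes $c_*$ of the Schubert cells form a basis of cohomology, so it suffices to pair both sides with them. A cell $C$ of the opposite flag contains one torus fixed point, and there $\eps=(-1)^{\dim C}$. So the pairing of $\eps$ with $C$ is $(-1)^{\dim C}$. The cells $C$ of the standard flag are transverse to the $\mathrm O(n)$-orbits. It remains to show that $\chi(C\cap U)=(-1)^{\dim C}$ for these cells.

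We use induction on $k$. Write the first row of the echelon form as $e_i+u$, and let $V'$ be spanned by the other rows. Then $u$ ranges over the vector space $\langle e_{i+1},\dots,e_n\rangle/V'$, say of dimension $d$. The Gram determinant of $V$ is $\det\mathrm{Gram}(V')+\det\mathrm{Gram}(u,V')$, and the second term is a quadratic form in $u$. If $V'$ is nondegenerate, then so is this form, and the admissible $u$ form a set of Euler characteristic $(-1)^d$. If $V'$ is degenerate, then $\CC^*$ acts freely on the admissible $u$, so the Euler characteristic is zero.
\end{proof}

The function $\omega_a$ is supported on the disjoint smooth subvarieties $\Gr(i,W_1)\times\Gr(j,W_2)$ with $i+j=k$. Its sign on each one is $(-1)^{\codim}$. Thus $c_*(\omega_a)$ is a signed sum of their total Chern classes.

The function $\eps\eps_a$ is constant on the open positroid strata $\Pi_f^\circ$. These are indexed by affine permutations $f$ with $i\le f(i)\le i+n$ and $\sum_{i=1}^n(f(i)-i)=kn$ \cite{KLS}. In the cyclic order starting at $m+1$, the pivots of a point of $\Pi^\circ_f$ are the numbers $f(i)$ with $i\le m<f(i)$. The sum of their positions is $\Sigma_m=\sum_{i\le m}\max\{f(i)-m,0\}$, and $\Sigma_m-\Sigma_{m-1}=f(m)-m-k$. Hence $\eps\eps_a=(-1)^{\sum_{i=1}^a(f(i)-i-k)}$ on $\Pi_f^\circ$.

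Tile the strip $[k]\times\mathbb Z$, with period $n$, by crossings and by elbows that join bottom to right and left to top. Suppose that the pipe entering column $i$ at the bottom leaves at the top of column $f(i)$, and that row $j$ has $c_j$ crossings per period. Fan, Guo, Su and Xiong \cite[Theorem 1.2]{FGSX} proved that $s(\one_{\Pi_f^\circ})$ is the sum of $\prod_j x_j^{c_j}/(1+x_j)^n$ over the tilings with permutation $f$. Summing over the tilings whose $f$ indexes a stratum, we get
\begin{equation}\label{eq:pipe}
s(\eps\eps_a)=\prod_{j=1}^k(1+x_j)^{-n}\sum_{\rm tilings}(-1)^{\sum_{i=1}^a(f(i)-i-k)}\,x_1^{c_1}\cdots x_k^{c_k}.
\end{equation}
We use \eqref{eq:pipe} only to evaluate the formulae, and not to prove them.

\section{The ED Degree}\label{sec:ED}

The idea is to replace $\tr(PQ)$ by the logarithm of a ratio of two Gram determinants. Put $B_t=\Id+tQ$, and let $U_t\subset G$ be the locus where the form $B_t$ is nondegenerate. For $V\in U\cap U_t$ with $n\times k$ basis matrix $X$, define
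\[
S=X(X^\top B_tX)^{-1}X^\top,\qquad \xi_t=SQ(\Id-P).
\]
Since $S(\Id-P)=0$ and $SB_tP=P$, we have $t\xi_t=SB_t-P$ and $tSQP=P-S$. In particular, $SQP$ is symmetric. It follows that
\begin{equation}\label{eq:xi}
2t\,\xi_t=d\log\frac{\det X^\top B_tX}{\det X^\top X},\qquad 2\xi_0=d\tr(PQ),\qquad \xi_t-\xi_t^\top=[S,Q].
\end{equation}

\begin{lemma}\label{lem:properED}
Let $\M$ be transverse and $Q$ general. The set of pairs $(t,V)$ with $V\in U\cap U_t$ and $(V,\xi_t)\in\Lambda_\M$ is proper over a small disc around $t=0$.
\end{lemma}
\begin{proof}
It suffices to bound $S$ and $\xi_t$. Indeed, the projections $SB_t$ and $P=SB_t-t\xi_t$ are then bounded, so $V$ cannot leave $U\cap U_t$.

Suppose that $(S,\xi_t)$ is unbounded along a sequence with $t\to0$. After dividing by its norm, we obtain a nonzero limit $(\eta,\zeta)$ at some $V\in G$. Here $\eta$ is symmetric, $\im\eta\subseteq V\subseteq\ker\eta$, and
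\begin{equation}\label{eq:limit}
(V,\zeta)\in\Lambda_\M,\qquad \zeta-\zeta^\top=[\eta,Q].
\end{equation}
Transversality forces $\eta\neq0$. We show that such tuples $(V,\eta,\zeta,Q)$ do not exist for general $Q$.

We have $\eta\in\mathrm{Sym}^2(V\cap V^\perp)$. By Witt's theorem, the $\mathrm O(n)$-orbit of $(V,\eta)$ is determined by $\dim(V\cap V^\perp)$ and the rank of $\eta$. So we may fix one of finitely many orbits and consider an irreducible component of the variety of tuples over it. For any tangent vector at a general point, $(\dot V,\dot\eta)$ is induced by a skew-symmetric matrix $x$. Then
\[
\tr(Q\dot\eta)=\tr(x[\eta,Q])=2\tr(x\zeta)=0,
\]
because $\theta$ vanishes on $\Lambda_\M$. The component is stable under scaling $(\eta,\zeta)$, so $\tr(Q\eta)=0$ on it. Differentiating gives $\tr(\dot Q\eta)=0$ for all tangent vectors. Since $\eta\ne0$, the projection to $Q$ is not dominant.
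\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ED}]
For each $V\in U$, the map $Q\mapsto PQ(\Id-P)$ is onto $T_V^*G$. So for general $Q$, the graph of $\xi_0$ meets $\Lambda_\M$ transversally, in finitely many points over $\M_{\rm reg}$. Their number is the ED degree. By Lemma~\ref{lem:properED} and conservation of number \cite[Chapter 10]{Fu}, it equals the intersection number of $\Lambda_\M$ with the graph of $\xi_t$ for small $t$. We may take $B_t$ to be a general symmetric matrix, so that $U_t=gU$ for a general $g\in\GL_n$.

Let $\widetilde G\to G$ be an $\mathrm O(n)$-equivariant log resolution of $G\setminus U$. By Kleiman's theorem, $\bar Y=\widetilde G\times_G g\widetilde G$ is an snc compactification of $Y=U\cap gU$. We apply Lemma~\ref{lem:log} with $\lambda=\xi_t$. Condition (iii) is clear. By \eqref{eq:xi}, $\lambda$ has a nonzero residue along each boundary divisor, which gives (i).

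For (ii), suppose that $\xi\in\Lambda_\M$ pulls back to zero at a point over $V$. Each of the two orthogonal groups acts on its resolution by logarithmic vector fields. Hence $\xi$ annihilates the intersection of the tangent spaces of the two orbits through $V$. So $\xi=\eta+\eta'$ with $\eta\in C$ and $\eta'\in gC$, where $C$ is the isotropic cone of symmetric covectors. The fiberwise sum $\Lambda_\M+C$ is an isotropic cone, because $\theta$ is additive. It contains $\eta'$, so $\eta'=0$ by Lemma~\ref{lem:iso}. Now $\xi=0$ by transversality.

The ED degree is therefore $\langle\M,\one_U\one_{gU}\rangle$, and $s(\one_U\one_{gU})=\Theta_k^2$ by Proposition~\ref{prop:theta}.
\end{proof}

\begin{remark}\label{rem:sharp}
By Proposition~\ref{prop:theta}, the ED degree is also $\langle\M,\eps\cdot g\eps\rangle$, which involves two general flags. In \eqref{eq:plucker}, these are replaced by a flag and its cyclic shift. Some transversality is needed. The conic $\{\ell\otimes\CC^2:\ell\in\PP^1\}\subset\Gr(2,4)$ from \cite[Example 4.3]{FHR} has ED degree $2$, while the formula gives $6$.
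\end{remark}

\section{A Degeneration of the Distance Function}\label{sec:degen}

From now on $k\le a,b$, and $Q$ is the projection onto $W_1$. Put $J=2Q-\Id$. For a matrix written in blocks along $W_1\oplus W_2$, set
\[
\xi=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix},\qquad
E(\xi)=\begin{bmatrix}\alpha&0\\0&-\delta\end{bmatrix},\qquad
\xi_-=\begin{bmatrix}0&\beta\\ \gamma&0\end{bmatrix}.
\]
If $\xi^2=0$, then $E(\xi)$ commutes with $\xi$ and with $J$.

Let $c\ne0$. We say that $\xi$ is \emph{split} of rank $r$ with parameter $c$ if
\begin{equation}\label{eq:split}
\xi=\sum_{i=1}^r\alpha_i\,(u_i+y_iv_i)(u_i-y_i^{-1}v_i)^\top,\qquad \alpha_i^{-1}=1+c\,(y_i^2+y_i^{-2}),
\end{equation}
for orthonormal vectors $u_i\in W_1$ and $v_i\in W_2$ and scalars $\alpha_i,y_i\in\CC^*$. Such a matrix is given by the two spans and the map $u_i\mapsto y_iv_i$ between them. For fixed $c$, these matrices thus form an irreducible set of dimension $r(n-r)$. Let $\Gamma_r$ be its closure in $\OO_r$ for $c=1/2$.

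Let $\ZZ\subset\CC\times T^*G$ be the closure of the set of triples $(c,\im\xi,\xi)$ with $\xi$ split of rank $k$. Write $Z_c$ for its fiber over $c$. A general $V\in G$ is spanned by vectors $u_i+y_iv_i$ as above; this is the CS decomposition \cite[Section 5]{FHR}. A $2\times2$ computation shows that $2PQ(\Id-P)$ is then the matrix \eqref{eq:split} with $c=1/2$. We shall move $c$ from $1/2$ to $0$.

To describe the limit, consider tuples $z=(R_1,R_2,y,V',\eta)$ of the following kind.
\begin{itemize}
\item $R_1\subseteq W_1$ and $R_2\subseteq W_2$ are nondegenerate subspaces of the same dimension $\rho$, and $y:R_1\to R_2$ is an isomorphism. We put $R=R_1\oplus R_2$.
\item $V'\subseteq R^\perp$ is a $J$-stable subspace of dimension $k-\rho$.
\item $\eta\in\mathrm{End}(R^\perp)$ satisfies $\eta J=-J\eta$ and $\im\eta\subseteq V'\subseteq\ker\eta$.
\end{itemize}
These tuples form a smooth variety $Z_*$ of pure dimension $N$. Its components $Z_*^{ij}$ are indexed by $i=\dim(V'\cap W_1)$ and $j=\dim(V'\cap W_2)$. Put
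\[
\alpha_y=\bigl(1+c(y^\top y+(y^\top y)^{-1})\bigr)^{-1},\qquad m=c(\eta\eta^\top+\eta^\top\eta),\qquad T=1+cJ\eta^\top .
\]
Wherever the inverses exist, define a point of $T^*G$ by
\[
\Psi_c(z)=\Bigl(\mathrm{graph}(y)\oplus TV',\ \ \begin{bmatrix}1\\ y\end{bmatrix}\alpha_y\begin{bmatrix}1&-y^{-1}\end{bmatrix}\ \oplus\ T\eta\,(1+m+c^2m^2)^{-1}T^{-1}\Bigr).
\]
The map $\Psi_0$ is a closed embedding. Its image consists of the pairs $(V,\xi)$ for which $E(\xi)$ is a symmetric projection, onto $R$ say, and $V\cap R^\perp$ is $J$-stable. We identify $Z_*$ with this image.

\begin{proposition}\label{prop:family}
Let $0\le r\le k$.
\begin{enumerate}
\item The map $\ZZ\to\CC$ is smooth. We have $Z_0=Z_*$, and $Z_{1/2}$ is the closure of the graph of $d\tr(PQ)$.
\item The map $\mu(\ZZ)\cap(\CC\times\OO_r)\to\CC$ is locally a product, with fibers of pure dimension $r(n-r)$. Split matrices are dense in each fiber with $c\neq0$. In particular, $\mu(Z_{1/2})\cap\OO_r=\Gamma_r$.
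\item Let $\xi_0$ be split of rank $r$ with $c=1/2$. Near $\mu^{-1}(\xi_0)$, the scheme $Z_{1/2}\cap S_r$ is smooth. Its fiber over $\xi_0$ is the support of $\omega_{a-r}$ in $\Gr(k-r,\ker\xi_0/\im\xi_0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix the ranks of the two off-diagonal blocks of $\eta$. For general such $z$, singular value decompositions exist for $y$ and for these blocks. They write $\eta$ as a sum of terms $t\,uv^\top$ and $t\,vu^\top$ on mutually orthogonal planes $\langle u,v\rangle$. For $c\ne0$, the map $\Psi_c$ turns such a term into a summand of \eqref{eq:split} with slope $-ct$ or $1/(ct)$, respectively. In both cases, on that plane,
\begin{equation}\label{eq:plane}
m=ct^2,\qquad E(\xi)=\phi_c(m):=\frac{m}{1+m+c^2m^2},\qquad \xi_-=\frac{\eta-cm\,\eta^\top}{1+m+c^2m^2}.
\end{equation}
So the matrix in $\Psi_c(z)$ is split. A general $\eta$ has rank $k-\rho$, since $k\le a,b$. By continuity, $\Psi_c(z)\in Z_c$ whenever it is defined.

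We construct local inverses of $\Psi$. Fix $(c_0,\xi_0)\in\mu(\ZZ)$. Choose a disc $\Delta$ around $0$ whose closure contains no nonzero eigenvalue of $E(\xi_0)$. Take it so small that, for $c$ near $c_0$, the function $\phi_c$ has a holomorphic inverse $\psi_c$ on $\Delta$ with $\psi_c(0)=0$ and $c^2\psi_c^2\neq1$.

Let $(c,V,\xi)\in\ZZ$ with $(c,\xi)$ near $(c_0,\xi_0)$. By continuity from the split case, $E=E(\xi)$ is symmetric and preserves $V$. Let $R$ be the sum of its generalized eigenspaces for eigenvalues outside $\Delta$. Put $R_i=R\cap W_i$ and $y=\gamma\alpha^{-1}$ on $R_1$. Here $y$ is invertible, because $\alpha^2=-\beta\gamma$ and $\delta^2=-\gamma\beta$. On $R^\perp$ put
\[
m=\psi_c(E),\qquad \eta=(\xi_-+cm\,\xi_-^\top)\,\frac{1+m+c^2m^2}{1-c^2m^2},\qquad V'=(1-cJ\eta^\top)(V\cap R^\perp).
\]
These data depend holomorphically on $(c,V,\xi)$.

Suppose that $\xi$ is split and $\alpha_i\in\Delta$. The two solutions of $\phi_c(m)=\alpha_i$ are $y_i^{\pm2}/c$, so we are in one of the two cases of \eqref{eq:plane}. Hence the data form a point $z\in Z_*$ with $\Psi_c(z)=(V,\xi)$. By continuity, the same holds for all nearby points of $\ZZ$. Conversely, \eqref{eq:plane} shows that the formulae recover $z$ from $\Psi_c(z)$ for general nearby $z$, and hence for all nearby $z$.

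Thus $\Psi$ identifies $\ZZ$ locally with $\CC\times Z_*$. The identification preserves the rank of $\xi$, and its effect on $\xi$ does not depend on $V$. Together with the first paragraph, this proves (1) and (2).

In (3), the space $R$ at $\xi_0$ is spanned by the $u_i$ and $v_i$, and $\eta=0$ there. Nearby, the $(r+1)$-minors of $\xi$ generate the same ideal as the entries of $\eta$. So $Z_{1/2}\cap S_r$ is the smooth scheme $\{\eta=0\}$, and $V'$ ranges over all $J$-stable subspaces of $R^\perp$ of dimension $k-r$.
\end{proof}

We next show that no intersection points escape to infinity during the degeneration.

\begin{proposition}\label{prop:constant}
For general $g\in\GL_n$, the sets $Z_0\cap g\Lambda_\M$ and $Z_{1/2}\cap g\Lambda_\M$ have finite images under $\mu$, and $Z_0\cdot g\Lambda_\M=Z_{1/2}\cdot g\Lambda_\M$.
\end{proposition}
\begin{proof}
Let $C_g=\{(c,\xi)\in\mu(\ZZ):\xi\in\mu(g\Lambda_\M)\}$. Apply Kleiman's theorem on each $\OO_r$, using Lemma~\ref{lem:iso} and Proposition~\ref{prop:family}(2). We find that $\dim C_g\le1$, that the fibers over $0$ and $1/2$ are finite, and that all but finitely many points of $C_g$ are split.

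We claim that no branch of $C_g$ tends to infinity as $c\to c_0\in\{0,1/2\}$. Granting this, $\ZZ\cap(\CC\times g\Lambda_\M)$ is proper over a cofinite subset of $\CC$ that contains $0$ and $1/2$. Conservation of number then finishes the proof.

Take $g$ to be the generic point of $\GL_n$, and let $\mathbb K$ be an algebraic closure of $\CC(\GL_n)$. A branch is a split matrix $\xi$ over the field of Puiseux series in $c-c_0$ with coefficients in $\mathbb K$. The $\alpha_i$ and $y_i$ lie in this field as well. Let $\mathrm{val}$ be its valuation. For $x\in\mathfrak{gl}_n$, let $\partial$ be the derivation of $\mathbb K$ with $\partial g=xg$, extended coefficientwise. It does not decrease valuations.

We evaluate $\theta_r(\partial\xi)$ in two ways. First, $g^{-1}\xi g$ lies in $\mu(\Lambda_\M)\cap\OO_r$, where $\theta_r$ vanishes. So $\theta_r(\partial\xi)=\tr(\xi x)$. Second, we use \eqref{eq:split}. Moving the orthonormal frames contributes nothing, since the diagonal blocks of $\xi$ are symmetric. Moving $y_i$ contributes $-\alpha_i\,\partial y_i/y_i$. Hence
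\begin{equation}\label{eq:val}
\tr(\xi x)=-\sum_i\alpha_i\,\frac{\partial y_i}{y_i}.
\end{equation}

Suppose that $\mathrm{val}(\xi)<0$. Each $\alpha_i$ is an eigenvalue of a submatrix of $\xi$, so $\mathrm{val}(\alpha_i)\ge\mathrm{val}(\xi)$. If $\mathrm{val}(\alpha_i)\geq0$, then the $i$th term of \eqref{eq:val} has nonnegative valuation. If $\mathrm{val}(\alpha_i)<0$, then $c(y_i^2+y_i^{-2})$ tends to $-1$. The leading coefficient of $y_i$ then lies in $\CC$, so $\mathrm{val}(\partial y_i/y_i)>0$. In both cases the $i$th term has valuation greater than $\mathrm{val}(\xi)$. Thus $\mathrm{val}(\tr(\xi x))>\mathrm{val}(\xi)$ for all $x$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:limit}
For general $g\in\GL_n$ we have $Z_0\cdot g\Lambda_\M=\langle\M,\eps\eps_a\rangle$.
\end{proposition}
\begin{proof}
For $V\in G$, let $V_1=V\cap W_1$ and $V_2=V\cap W_2$. Let $V_1^+$ and $V_2^+$ be the projections of $V$ to $W_1$ and $W_2$. The orbits of $K=\GL(W_1)\times\GL(W_2)$ on $G$ are
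\[
O_{ij}=\{V:\dim V_1=i,\ \dim V_2=j\},\qquad \codim O_{ij}=i(b-k+i)+j(a-k+j).
\]
Fix $i$ and $j$. Put $\rho=k-i-j$ and $\mathcal B=\Gr(\rho,W_1)\times\Gr(\rho,W_2)$. The set
\[
\mathcal Y=\{(R_1,R_2,V)\in\mathcal B\times O_{ij}:\ V_1^+=V_1\oplus R_1,\ V_2^+=V_2\oplus R_2\}
\]
is one $K$-orbit, and it is a bundle of affine spaces of dimension $\rho(i+j)$ over $O_{ij}$. At each of its points, $V$ induces an isomorphism $y:R_1\to R_2$. Let $Y\subseteq\mathcal Y$ be the open set where $R_1$ and $R_2$ are nondegenerate, and put $\lambda=-\frac12 d\log\det(y^\top y)$ on $Y$.

Let $\bar{\mathcal Y}$ be a $K$-equivariant log resolution of the closure of $\mathcal Y$ in $\mathcal B\times G$, unchanged over $\mathcal Y$. Since $\mathcal B$ is homogeneous, $\bar{\mathcal Y}$ and its boundary strata are smooth over $\mathcal B$. Let $\bar{\mathcal B}\to\mathcal B$ be the product of log resolutions of the two degeneracy divisors. Then $\bar Y=\bar{\mathcal Y}\times_{\mathcal B}\bar{\mathcal B}$ is an snc compactification of $Y$ with a map $p$ to $G$. We check the hypotheses of Lemma~\ref{lem:log} for $g\M$.

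The covectors that pull back to zero form an isotropic cone, as one sees on each stratum of $\bar Y$. So (ii) follows from Lemma~\ref{lem:iso}.

Along the divisors coming from $\bar{\mathcal B}$, the form $\lambda$ has nonzero residue. Away from them, the Lie algebra of $K$ acts by logarithmic vector fields. The value of $\lambda$ on the field of $(x_1,x_2)$ is $\tr(x_1P_{R_1})-\tr(x_2P_{R_2})$, where $P_{R_i}$ is the symmetric projection onto $R_i$. Thus $p^*\xi=\lambda$ implies that $E(\xi)$ is the symmetric projection onto $R=R_1\oplus R_2$. On $Y$ the two conditions are equivalent, as $\mathcal Y$ is an orbit.

This condition on $E(\xi)$ gives $V=\mathrm{graph}(\gamma|_{R_1})\oplus V'$, where $V'\subseteq R^\perp$ has dimension $i+j$ and contains $V_1\oplus V_2$. But $V$ lies in the closure of $O_{ij}$, so $\dim V_1\ge i$ and $\dim V_2\ge j$. Hence $V'=V_1\oplus V_2$, and the point lies in $Y$. This proves (i). It also shows that the scheme in (iii) maps bijectively onto $Z_*^{ij}$.

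That scheme is generically reduced. Indeed, it is an affine bundle over the relative critical scheme of $\log\det(y^\top y)$ for $Y\to O_{ij}$. For general $V$, write $R_1$ and $R_2$ as graphs of maps $w_1$ and $w_2$ from the orthogonal complements of $V_1\subseteq V_1^+$ and $V_2\subseteq V_2^+$ to $V_1$ and $V_2$. Up to a constant, the function on the fiber is $\log\det(1+w_2^\top w_2)-\log\det(1+w_1^\top w_1)$. Its critical point at the origin is nondegenerate. Lemma~\ref{lem:log} now gives
\begin{equation}\label{eq:Zij}
Z_*^{ij}\cdot g\Lambda_\M=(-1)^{\codim O_{ij}+\rho(i+j)}\langle\M,p_*\one_Y\rangle .
\end{equation}

The boundary strata of $\bar{\mathcal Y}$ are smooth over $\mathcal B$. So for a function $\varphi$ pulled back from $\mathcal B$, the class of $\one_{\mathcal Y}\varphi$ depends only on the class of $\varphi$. By Proposition~\ref{prop:theta}, we may replace $\one_Y$ in \eqref{eq:Zij} by $\one_{\mathcal Y}\,\eps(R_1)\eps(R_2)$.

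To integrate over a fiber, move $V_1\subseteq V_1^+$ to coordinate subspaces by a triangular matrix that preserves $\eps$. The diagonal torus fixes only one complement $R_1$, the coordinate one. Adding up its pivots shows that $\eps(R_1)=(-1)^{\rho i}\eps(V_1)\eps(V_1^+)$ there. The same argument applies to $R_2$. Thus \eqref{eq:Zij} is the pairing of $\M$ with the function
\[
(-1)^{\codim O_{ij}}\,\eps(V_1)\,\eps(V_1^+)\,\eps(V_2)\,\eps(V_2^+)\quad\textrm{on } O_{ij}.
\]
The pivots of $V$ are those of $V_1^+$ followed by those of $V_2$. So $\eps(V)=(-1)^{j(a-k+j)}\eps(V_1^+)\eps(V_2)$, and likewise $\eps_a(V)=(-1)^{i(b-k+i)}\eps(V_2^+)\eps(V_1)$. The displayed function is therefore the restriction of $\eps\eps_a$ to $O_{ij}$. Summing over $i$ and $j$ completes the proof.
\end{proof}

\section{Contact Cycles and the GD Degree}\label{sec:GD}

Let $r\le a,b$, and let $L\subseteq\OO_r$ be a closed irreducible isotropic cone of dimension $r(n-r)$. For general $g\in\GL_n$, define
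\[
\gd_a(L)=\#\bigl(\Gamma_r\cap gLg^{-1}\bigr).
\]
This intersection is finite and transverse. For $r=0$ the number is $1$.

Now let $r$ be the largest rank of a covector in $\Lambda_\M$, and put $L_\M=\mu(\Lambda_\M)\cap\OO_r$. The fibers of $S_r\to\OO_r$ have dimension $N-r(n-r)$. By Lemma~\ref{lem:iso}, it follows that $\dim L_\M=r(n-r)$ and $\Lambda_\M\cap S_r=\mu^{-1}(L_\M)$. The number $r$ is the conormal rank studied by Pratt \cite{Pr}. The case $r=1$ contains the coisotropic hypersurfaces \cite{Ko}.

\begin{proof}[Proof of Theorem~\ref{thm:GD}(1)]
Since $\mathrm O(n)$ is transitive on $U$, we may fix $Q$ as in Section~\ref{sec:degen}, with $a=k$, and move the model. A point off the cut locus is the graph of a map $A:W_1\to W_2$. At this point,
\[
d\tr(PQ)=-2\begin{bmatrix}1\\ A\end{bmatrix}(1+A^\top A)^{-1}A^\top(1+AA^\top)^{-1}\begin{bmatrix}-A&1\end{bmatrix},
\]
which has the same rank as $A$. The maps $A$ of rank $\rho$ thus give a subvariety of $S_\rho$ of dimension $\rho(n-\rho)$. It maps birationally onto $\Gamma_\rho$: for general $A$, the matrix $\xi$ is split and $V=\im\xi\oplus(W_1\cap\ker\xi)$.

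We apply Kleiman's theorem on $S_\rho$. For $\rho<r$, the set $\Lambda_\M\cap S_\rho$ has dimension less than $N$, so there are no critical points of rank $\rho$. For $\rho=r$, the intersection is finite and lies over $\M_{\rm reg}$. Its points correspond bijectively to those of $\Gamma_r\cap L_\M$.
\end{proof}

To define contact cycles, we use a chart along $S_r$. Let $\xi_0\in\OO_r$. Write $\CC^n=H_0\oplus H$, where $H_0$ is $\xi_0$-stable of dimension $2r$ and $\xi_0H=0$. Put $G'=\Gr(k-r,H)$. On a neighborhood $\mathcal D\subset\OO_r$ of $\xi_0$, choose a holomorphic map $h:\mathcal D\to\GL_n$ with $h(\xi_0)=\Id$ and $h(u)\xi_0h(u)^{-1}=u$. Consider
\begin{equation}\label{eq:chart}
\mathcal D\times T^*G'\to T^*G,\qquad (u,V',\eta)\mapsto h(u)\cdot(\im\xi_0\oplus V',\ \xi_0+\eta).
\end{equation}
The form $\theta$ pulls back to
\begin{equation}\label{eq:liouville}
\theta_r+\tr(\eta\,h^{-1}dh)+\theta',
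\end{equation}
where $\theta'$ is the Liouville form of $T^*G'$. The differential of \eqref{eq:liouville} is nondegenerate along $\eta=0$. So \eqref{eq:chart} is an isomorphism onto a neighborhood of $\mu^{-1}(\xi_0)$, after shrinking the source, and $S_r=\{\eta=0\}$ in this chart. The symplectic form identifies the normal bundle of $S_r$ with the relative cotangent bundle of $S_r\to\OO_r$.

Let $Z\subset T^*G$ be isotropic of pure dimension $N$, and let $L$ be a component of $\mu(Z)\cap\OO_r$ of dimension $r(n-r)$. Let $Z^0$ be the specialization of $Z$ to the normal cone of $S_r$ \cite[Section 5.2]{Fu}. In the chart, it is the limit as $t\to0$ of
\[
Z^t=\{(u,V',\eta):(u,V',t\eta)\in Z\}.
\]
The cycle $Z^0$ lies over $\mu(Z)\cap\OO_r$, and it is flat over a dense open subset of $L$. For general $\xi_0\in L$, its fiber $Z^0_{\xi_0}$ is an effective conic cycle in $T^*G'$ of dimension $N-r(n-r)=\dim G'$.

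\begin{lemma}\label{lem:contact}
The cycle $Z^0_{\xi_0}$ is isotropic.
\end{lemma}
\begin{proof}
Choose a Lagrangian submanifold $\mathcal T\subset\mathcal D$ that meets $L$ only at $\xi_0$, and transversally. By \eqref{eq:liouville}, the form $d(\tr(\eta\,h^{-1}dh)+\theta')$ vanishes on $Z^t\cap(\mathcal T\times T^*G')$ for $t\ne0$. The intersection at $t=0$ is $Z^0_{\xi_0}$. It has the expected dimension, so it is the limit of the intersections for $t\neq0$, and the form vanishes on it too. There $u$ is constant, so the form equals $d\theta'$.
\end{proof}

For $Z=\Lambda_\M$ and a conormal component $L$, we can thus write $Z^0_{\xi_0}=\sum_i m_i\Lambda_{\M_i}$ with $\M_i\subseteq G'$. The \emph{contact cycle} is $\M_L=\sum_i m_i\M_i$. By flatness, the numbers $\langle\M_L,\varphi\rangle$ do not depend on the general point $\xi_0$. If $r=0$, then $\M_L=\M$. If $r=k$, then $\M_L$ is the one-point space $G'$.

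\begin{proof}[Proof of Theorem~\ref{thm:GD}(2) and (3)]
Both sides of \eqref{eq:plucker} are unchanged when $\M$ is translated, so we take $\M$ in general position. Write $Z=Z_{1/2}$ and $\Lambda=\Lambda_\M$. By Propositions~\ref{prop:constant} and~\ref{prop:limit}, we have $Z\cdot\Lambda=\langle\M,\eps\eps_a\rangle$.

The set $\mu(Z)\cap\mu(\Lambda)$ consists of $\gd_a(L)$ points on each conormal component $L$. Each such point $\xi_0$ is a transverse intersection of $L$ with $\Gamma_r$, where $r=\mathrm{rank}(L)$, and it is general on both. We compute the contribution of $\mu^{-1}(\xi_0)$ to $Z\cdot\Lambda$.

Let $\Omega\subseteq G'$ be the support of $\omega_{a-r}$. By Proposition~\ref{prop:family}(3), the cycle $Z^0_{\xi_0}$ is a vector bundle over $\Omega$ with multiplicity one. By Lemma~\ref{lem:contact}, it is the conormal bundle $\Lambda_\Omega$.

We claim that $\Lambda_\Omega$ and $\Lambda^0_{\xi_0}$ meet only in the zero section. Let $L'$ be the component before translation. The triples $(g,\xi',\xi_0)\in\GL_n\times L'\times\Gamma_r$ with $g\xi'g^{-1}=\xi_0$ form a variety of dimension $n^2$. For fixed $\xi'$ and $\xi_0$, the element $g$ ranges over a coset of the centralizer, and it induces an arbitrary isomorphism $\ker\xi'/\im\xi'\to\ker\xi_0/\im\xi_0$. By Lemma~\ref{lem:iso}, the triples for which the claim fails have dimension less than $n^2$. So they do not occur for general $g$.

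It follows that $Z^0\cap\Lambda^0$ lies in the compact set $\{\xi_0\}\times G'$ in the chart. Fix a compact neighborhood of this set. For small $t$, the set $Z^t\cap\Lambda^t$ avoids its boundary, so the intersection number inside it is constant. For $t\neq0$, this number is the contribution we seek. For $t=0$, it equals $\Lambda_\Omega\cdot\Lambda^0_{\xi_0}$, since $Z^0$ and $\Lambda^0$ are flat over the transverse manifolds $\Gamma_r$ and $L$. Lemma~\ref{lem:log}, applied to each component of $\Omega$ with $D=\emptyset$ and $\lambda=0$, gives $\Lambda_\Omega\cdot\Lambda^0_{\xi_0}=\langle\M_L,\omega_{a-r}\rangle$. This proves (2).

For (3), let $L$ have rank $r>0$. On $T^*\Gr(r,n)$, the map $S_r\to\OO_r$ is an isomorphism. So $L=L_{\M'}$ for a unique subvariety $\M'\subseteq\Gr(r,n)$. In the equation \eqref{eq:plucker} for $\M'$, the number $\gd_a(L)$ has coefficient $1$, and all other terms have smaller rank.
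\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
Ampleness implies that $\PP\Lambda_\M\to\PP(\mathfrak{gl}_n)$ is finite. Hence $L_\M$ has rank $k$, and $\M_L$ is a zero-cycle whenever $L$ has rank $0<r<k$. For such $r$, the function $\omega_{k-r}$ vanishes at a general point, so $\langle\M_L,\omega_{k-r}\rangle=0$. Only the terms of rank $0$ and $k$ remain in \eqref{eq:plucker}.
\end{proof}

\begin{example}\label{ex:24}
Let $\sigma$ be the hyperplane class on $\Gr(2,4)$, so that $\int\sigma^4=2$. We have
\begin{equation}\label{eq:theta2}
\Theta_2=\frac{1+x_1+x_2+4x_1x_2}{(1+x_1+x_2)(1+2x_1)(1+2x_2)}.
\end{equation}
Expanding gives $c(TG)\Theta_2^2=1+3\sigma^2-2\sigma^3+3\sigma^4$ and $c_*(\eps\eps_2-\omega_2)=1+2\sigma^2$. For general complete intersections, the subject of \cite[Section 5]{FRS}, we obtain:
\[
\begin{array}{c|c|c}
\textrm{degrees}&\textrm{ED degree}&\textrm{GD degree}\\ \hline
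d&2d(d^3+3d+2)&2d^2(d^2+2)\\
d,e&2de(d^2+de+e^2+3)&2de(d^2+de+e^2+2)\\
d,e,f&2def(d+e+f)&2def(d+e+f)
\end{array}
\]
\end{example}

\begin{example}\label{ex:chow}
Let $X\subsetneq\PP^{n-1}$ be irreducible. In the flag variety $\PP\OO_1$, we have $[\PP L_X]=\sum_i\delta_i[\PP L_{\PP^i}]$, where $\delta_0,\dots,\delta_{n-2}$ are the polar degrees of $X$. The number $\gd_a(L_{\PP^i})$ counts the eigenvalues other than $0$ and $1$ of the compression of $Q$ to a general subspace of dimension $i+1$. Therefore
\[
\gd_a(L_X)=\sum_i\min\{i+1,\,a,\,n-a,\,n-1-i\}\,\delta_i .
\]
The Chow hypersurface $\M\subset\Gr(k,n)$ of $X$ satisfies $L_\M=L_X$, as do the other coisotropic hypersurfaces of $X$ \cite{Ko}. In general position, their GD degrees are given by this sum with $a=k$. For a twisted cubic we get $1\cdot4+2\cdot3=10$, as in \cite[Example 4.6]{FHR}.
\end{example}

\section{Schubert Varieties}\label{sec:schubert}

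The Schubert cells are the orbits of the group of lower triangular matrices. Let $\mathfrak n$ be the space of strictly lower triangular matrices. The irreducible components of $\mu^{-1}(\mathfrak n)$ are the conormal varieties $\Lambda_I$ of the $\Sch_I$. Link patterns are known to index the components of $\mathfrak n\cap\OO_r$; see Melnikov \cite{Me}. We need the following local form of this fact.

\begin{proposition}\label{prop:links}
To each link pattern $\tau$ on $[n]$ with $r$ arcs one can attach an isotropic cone $L_\tau\subseteq\OO_r$ with the following properties. The conormal components of $\Sch_I$ are the $L_\tau$ with $\tau\subseteq\pi(I)$. The contact cycle of $\Sch_I$ along $L_\tau$ is $\Sch_{I/\tau}$, with multiplicity one.
\end{proposition}
\begin{proof}
Let $\xi\in\mathfrak n$ satisfy $\xi^2=0$ and $\kappa=\xi_{i+1,i}\ne0$. Define a lower triangular matrix $h$ by
\[
he_{i+1}=\xi e_i,\qquad he_j=e_j-\kappa^{-1}\xi_{i+1,j}\,e_i\ \ (j<i),\qquad he_j=e_j\ \ \textrm{otherwise}.
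\]
The vectors $he_j$ with $j\ne i,i+1$ span the common kernel of $e_{i+1}^\top$ and $e_{i+1}^\top\xi$, which is $\xi$-stable. Hence $h^{-1}\xi h=e_{i+1}e_i^\top+\eta$, where $\eta$ is a strictly lower triangular square-zero matrix on the other $n-2$ coordinates.

The matrix $h$ depends on $n-1$ parameters, namely the entries of $\xi e_i$ and the $\xi_{i+1,j}$ with $j<i$. These parameters and $\eta$ can be chosen freely, subject to $\kappa\neq0$, and they are recovered from $\xi$. Moreover, $\im\xi\subseteq V\subseteq\ker\xi$ holds exactly when $V=h(\langle e_{i+1}\rangle\oplus V')$ with $\im\eta\subseteq V'\subseteq\ker\eta$.

Repeat this for the arcs of $\tau$, from the inside out. Let $\xi_\tau=\sum_{(i<j)\in\tau}e_je_i^\top$, and let $H$ be spanned by the unmatched unit vectors. We obtain an isomorphism
\begin{equation}\label{eq:product}
D_\tau\times\mu^{-1}(\mathfrak n_H)\to\mathcal U_\tau,\qquad (h,V',\eta)\mapsto h\cdot(\im\xi_\tau\oplus V',\ \xi_\tau+\eta).
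\end{equation}
Here $\mathcal U_\tau\subseteq\mu^{-1}(\mathfrak n)$ is an open union of fibers of $\mu$. The variety $D_\tau$ consists of lower triangular matrices and is smooth and irreducible, of dimension $(n-1)+(n-3)+\cdots+(n-2r+1)=r(n-r)$. It embeds in $\OO_r$ by $h\mapsto h\xi_\tau h^{-1}$. Let $L_\tau$ be the closure of the image.

The pivots of $V$ are those of $V'$ together with the right endpoints of $\tau$. So $\Lambda_I$ meets $\mathcal U_\tau$ exactly when $\tau\subseteq\pi(I)$, and it then corresponds to $D_\tau\times\Lambda_{I/\tau}$. The map \eqref{eq:product} is the restriction of a chart \eqref{eq:chart}, and the product is invariant under scaling $\eta$. Hence $L_\tau$ is a conormal component, with contact cycle $\Sch_{I/\tau}$.

For $\tau=\pi(I)$, all pivots of $I/\tau$ precede all non-pivots, so $\Lambda_{I/\tau}$ is the zero section. Thus $L_{\Sch_I}=L_{\pi(I)}$. Applying this in $\Gr(r,n)$, where $S_r\cong\OO_r$, shows that every component of $\mathfrak n\cap\OO_r$ of dimension $r(n-r)$ is some $L_\tau$. So there are no other conormal components.
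\end{proof}

The pairings with Schubert varieties can be computed from known results. The Euler obstruction of $\Sch_I$ on the cell $\Sch_{I'}^\circ$ is the value $P_{I',I}(1)$ of the Kazhdan--Lusztig polynomial \cite{BFL,Jo}, and a combinatorial rule for it is given in \cite{LS}.

For the cell itself, let $m_1<\cdots<m_k$ be the numbers $n-i$ with $i\in I'$. Let $F_d$ be spanned by the last $d$ unit vectors. Following \cite{AM}, compactify the cell by the tower of projective bundles of flags $V_1\subset\cdots\subset V_k$ with $\dim V_j=j$ and $V_j\subseteq F_{m_j+1}$. At step $j$, the logarithmic tangent bundle has Chern class $(1+x_j)^{m_j}/\prod_{i<j}(1+x_j-x_i)$. The pushforward multiplies by $\prod_{i<j}(x_j-x_i)$ and takes the coefficient of $x_j^{m_j}$. Therefore
\begin{equation}\label{eq:coeff}
\langle\Sch_I,\varphi\rangle=(-1)^{\dim\Sch_I}\sum_{I'}P_{I',I}(1)\,\bigl[x_1^{m_1}\cdots x_k^{m_k}\bigr]\ s(\varphi)\prod_j(1+x_j)^{m_j}\prod_{i<j}\frac{x_j-x_i}{1+x_j-x_i},
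\end{equation}
where the sum is over the cells $\Sch_{I'}^\circ\subseteq\Sch_I$.

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
A symmetric matrix in $\mathfrak n$ is zero, so $\Sch_I$ is transverse. A general $g\in\GL_n$ is the product of an orthogonal matrix and a lower triangular matrix. So $g\Sch_I$ is an $\mathrm O(n)$-translate of $\Sch_I$, and it has the same GD degree. By Theorem~\ref{thm:GD}(1) and Proposition~\ref{prop:links}, this degree is $\gd_k(L_{\pi(I)})$. Write $\gd_a(\pi)=\gd_a(L_\pi)$. Then \eqref{eq:rec} is the equation \eqref{eq:plucker} for $\Sch_{I_\pi}\subseteq\Gr(|\pi|,n)$.
\end{proof}

We close by solving the ED problem for Schubert varieties of lines, which was left conjectural in \cite[Section 6]{FRS}. The case $j=i+1$ is a Grassmannian, with ED degree $\binom{n-i+1}{2}$.

\begin{corollary}\label{cor:lines}
For $j\ge i+2$, the ED degree of $\Sch_{ij}\subset\Gr(2,n)$ is
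\[
(j-i-1)\,d\,(2d-1)+d^2,\qquad d=n-j+1 .
\]
\end{corollary}
\begin{proof}
Put $p=n-j$ and $q=n-i-1$. The tower $\{V_1\subset V_2: V_1\subseteq F_{p+1},\ V_2\subseteq F_{q+2}\}$ is a small resolution of $\Sch_{ij}$. Its total Chern class therefore pushes forward to $c^{\rm Ma}(\Sch_{ij})$ \cite{Jo}. So the ED degree is
\[
(-1)^{p+q}\,[x_1^px_2^{q+1}]\ (1+x_1)^{p+1}(1+x_2)^{q+2}\,\frac{x_2-x_1}{1+x_2-x_1}\,\Theta_2^2 .
\]
View this as a residue, use \eqref{eq:theta2}, and substitute $x_1=-z/(1+z)$ and $x_2=-w/(1+w)$. We get
\[
[z^pw^{q+1}]\ \frac{(w-z)(1+3zw)^2}{(1+2z+zw)(1-z)^2(1-w)^2(1-zw)^2}.
\]
Now put $z=t/w$ and integrate over a circle with $|t|\ll|w|<1$. The only pole outside the circle is $w=1$. Its contribution is
\[
[t^p]\ \frac{(q-p)(1+3t)+1+t}{(1-t)^3}=(q-p)(p+1)(2p+1)+(p+1)^2. \qedhere
\]
\end{proof}

This formula recovers the numerical values $10,24,16,44,39,22$ for the singular Schubert varieties in \cite[Table 1]{FHR}.

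\begin{example}
Consider $\Sch_{235}\subset\Gr(3,6)$. Its link pattern is $\pi=\{12,45\}$, so $\Sch_{I_\pi}=\Sch_{25}\subset\Gr(2,6)$. Formula \eqref{eq:pipe} gives $\langle\Sch_{25},\eps\eps_3\rangle=8$. There are three smaller patterns $\tau$, and Example~\ref{ex:chow} gives $\gd_3$ for those with one arc:
\[
\begin{array}{c|c|c|c}
\tau&\gd_3(\tau)&\Sch_{I_\pi/\tau}&\langle\Sch_{I_\pi/\tau},\omega_{3-|\tau|}\rangle\\ \hline
\emptyset&1&\Sch_{25}&1\\
\{12\}&1&\textrm{a line in }\PP^3&0\\
\{45\}&2&\textrm{a plane in }\PP^3&2
\end{array}
\]
The GD degree is $8-1-0-4=3$, in agreement with \cite[Table 2]{FHR}.
\end{example}

\end{document}
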